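\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A linearizable discretization of the elliptic Liouville equation preserving its entire conformal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a difference scheme for the real elliptic Liouville equation that is equivalent to the linear discrete Cauchy--Riemann equation and admits the entire infinite-dimensional conformal algebra as generalized symmetries. Levi, Martina and Winternitz left open whether a scheme with either property exists. Ours consists of an $O(3,1)$ invariant 9-point equation for the field and two equations for the lattice. It is of second order, and its explicit solutions approximate those of the differential equation with uniform error $O(h^2)$. On polar lattices the Dirichlet problem for the 9-point equation converges at the same rate. We also prove that on a fixed Cartesian lattice no rational scheme is linearized by a rational analogue of the classical substitution.
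\end{abstract}

\section{Introduction}

In algebraic form, the elliptic Liouville equation reads
\begin{equation}\label{liou}
u(u_{xx}+u_{yy})-u_x^2-u_y^2=u^3,\qquad u>0 .
\end{equation}
It says that the metric $u(dx^2+dy^2)$ has constant negative curvature, and so it occurs in uniformization, two-dimensional gravity and vortex models. It is invariant under all conformal maps, and it is linearized by
\begin{equation}\label{subst}
u=2\,\frac{\phi_x^2+\phi_y^2}{\phi^2},\qquad \Delta\phi=0 .
\end{equation}

For the hyperbolic Liouville equation three kinds of structure preserving schemes are known. That of Adler and Startsev \cite{AS} is linearizable. That of Rebelo and Valiquette \cite{RV} keeps the infinite-dimensional group as generalized symmetries. That of Levi, Martina and Winternitz \cite{LMW1,LMW2} keeps its maximal finite-dimensional subgroup as point symmetries. All three use lattices aligned with the characteristics, which are not real in the elliptic case.

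For \eqref{liou}, Levi, Martina and Winternitz \cite{LMW} found a scheme of the third kind. It is an $O(3,1)$ invariant equation on a 9-point stencil of a polar lattice. The continuous limit they obtain is of first order and is not uniform, and convergence of solutions is not proved. In their conclusions they observe that no elliptic scheme of the first or second kind is known. As far as we know, this has not changed.

Here we give one scheme that is of both missing kinds and whose field equation is also of the third. The idea is to write the general solution in terms of two holomorphic functions and to leave their Wronskian free. The Wronskian becomes the step of the lattice, and no nonlinear constraint remains to be discretized.

Several ingredients are borrowed. Our field equation is an angle sum condition of the type used for discrete conformal equivalence of triangulations \cite{Luo,BPS} and of cyclic polygons \cite{BSS}. Convergence theorems for triangulations are given in \cite{Bu,WZ}, and M\"obius maps attached to cells are used in \cite{Lam}. The linear equation is that of Ferrand and Duffin \cite{Du}. It is a discrete Moutard equation, and the closed form built from two of its solutions is familiar from Moutard transformations and Lelieuvre formulas \cite{NS,DGNS,BS}. The symmetry operators follow the umbral method \cite{LTW}. What is new is the equivalence of a discrete Liouville scheme with this linear equation, the resulting symmetries, and the obstruction on a fixed lattice.

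Section 2 collects facts about the differential equation. Section 3 gives the 9-point equation and proves its convergence. In Section 4 we add the lattice equations and linearize the scheme. Section 5 constructs the symmetries, Section 6 treats fixed lattices, and Section 7 contains the conclusions.

\section{The elliptic Liouville equation, its symmetry algebra and its general solution}

Put $\alpha=x+iy$, $w=\sqrt{8/u}$ and $v=\ln w$. Then \eqref{liou} becomes
\begin{equation}\label{veq}
v_{\alpha\bar\alpha}+e^{-2v}=0 .
\end{equation}
The symmetry algebra $\mathfrak g$ of \cite{LMW} is the simple real Lie algebra of the fields
\begin{equation}\label{alg}
X_a=a\,\partial_\alpha+\bar a\,\partial_{\bar\alpha}+(\Re a')\,w\,\partial_w,\qquad [X_a,X_b]=X_{ab'-a'b},
\end{equation}
where $a(\alpha)$ is a complex polynomial. The subalgebra $o(3,1)$ is given by $\deg a\le2$. In evolutionary form $X_a$ is
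\begin{equation}\label{char}
\delta w=-2\Re\bigl(a\,w_\alpha-\tfrac12a'w\bigr).
\end{equation}

On $\mathbb C^2$ we use the forms
\[
[F,H]=F^1H^2-F^2H^1,\qquad \langle F,H\rangle=F^1\overline{H^1}-F^2\overline{H^2}.
\]
The group preserving both is $SU(1,1)$.

Let $R$ be a closed coordinate rectangle in the plane of the labels $\zeta=\xi+i\eta$. Let $\alpha=g(\zeta)$ be holomorphic near $R$ with $g'\ne0$, and let $u$ solve \eqref{liou} near $g(R)$. By Liouville's theorem \cite{Li}, every solution on a simply connected domain equals $8|f'|^2/(1-|f|^2)^2$, where $f$ is holomorphic, $|f|<1$ and $f'\neq0$. We apply this to the solution $|g'|^2\,u\circ g$ and set $F=(g'/f')^{1/2}(1,f)^T$. This gives
\begin{equation}\label{weier}
F_{\bar\zeta}=0,\qquad d\alpha=[F,dF],\qquad w=\langle F,F\rangle .
\end{equation}

Let $\mathbf e(\alpha)=(1,\alpha)^T$. A \emph{kernel} is a function
\begin{equation}\label{kernel}
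k(\alpha,\beta)=A+B\alpha+\bar B\bar\beta+C\alpha\bar\beta,\qquad A,C\in\mathbb R,\quad |B|^2-AC=1 .
\end{equation}
The Hermitian forms of determinant $-1$ make up one $SL(2,\mathbb C)$ orbit. Hence the kernels are exactly the functions $\langle G\mathbf e(\alpha),G\mathbf e(\beta)\rangle$ with $G\in SL(2,\mathbb C)$. Each gives an \emph{elementary solution} $w=k(\alpha,\alpha)$ and satisfies
\begin{equation}\label{plu}
k(\alpha,\beta)k(\alpha',\beta')-k(\alpha,\beta')k(\alpha',\beta)=-(\alpha-\alpha')\overline{(\beta-\beta')} .
\end{equation}

\section{Invariants in discrete space and a convergent 9-point equation}

Each node $P=(m,n)$ of a rectangle in $\mathbb Z^2$ carries a point $\alpha_P$ and a value $w_P>0$. A \emph{cell} has the corners $(m,n)$, $(m+1,n)$, $(m+1,n+1)$, $(m,n+1)$. We number them $0,1,2,3$ modulo 4 and assume the four points $\alpha_j$ distinct. On each cell we fit a kernel $k$ and a number $t>0$ to the data:
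\begin{equation}\label{fit}
w_j=t^{(-1)^j}k(\alpha_j,\alpha_j),\qquad j=0,1,2,3 .
\end{equation}
These are four algebraic equations for four real unknowns. A choice of root in each cell is part of a solution. We shall see that small cells have a distinguished root.

By \eqref{plu}, $|k(\alpha_{j+1},\alpha_j)|^2=w_jw_{j+1}+|\alpha_{j+1}-\alpha_j|^2>0$. We can therefore assign to each corner the angle
\begin{equation}\label{gamma}
\gamma_j=\arg\frac{k(\alpha_{j-1},\alpha_j)}{k(\alpha_{j+1},\alpha_j)} .
\end{equation}
Our \emph{discrete Liouville equation} requires the four angles at each interior node to cancel:
\begin{equation}\label{field}
\mathcal E_P:=\sum_{\text{cells at }P}\gamma=0\pmod{2\pi}.
\end{equation}
It involves the same 9-point stencil as \cite{LMW}. Every elementary solution satisfies it exactly on every lattice, since one kernel then serves for all cells.

\paragraph{Invariance.} Let $\tilde\alpha=(c_1\alpha+c_2)/l(\alpha)$, where $l(\alpha)=c_3\alpha+c_4$ and $c_1c_4-c_2c_3=1$. Then $\tilde w=w/|l|^2$. The function
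\[
\tilde k(\tilde\alpha,\tilde\beta)=k(\alpha,\beta)\big/\bigl(l(\alpha)\overline{l(\beta)}\bigr)
\]
is a kernel and solves the transformed equations \eqref{fit} with the same $t$. The angle $\gamma_j$ changes by $\arg l(\alpha_{j+1})-\arg l(\alpha_{j-1})$, and these changes cancel around a node. The reflection $\alpha\mapsto\bar\alpha$ keeps $t$ and reverses all angles. So $t$ and equation \eqref{field} are invariant under $O(3,1)$.

\paragraph{Small cells.} For the moment let $g$ be any smooth map with Jacobian $J>0$, and let $\alpha_{m,n}=g(h(m+in))$. Write $\partial_\pm=\partial_\eta\pm\partial_\xi$, so that $\Im(\overline{\partial_+g}\,\partial_-g)=2J$. The cell with centre $\zeta$ has corners $\alpha_j=g(\zeta-hi^j(1+i)/2)$. Its \emph{data} are
\[
Y=(\mu,p,q)=\Bigl(\frac{v_0+v_1+v_2+v_3}4,\ \frac{v_2-v_0}h,\ \frac{v_3-v_1}h\Bigr).
\]
Multiplying $w_0,w_2$ by a number and dividing $w_1,w_3$ by it changes only $t$. To find $k$ we may thus take $v_{0,2}=\mu\mp hp/2$ and $v_{1,3}=\mu\mp hq/2$. We call the corresponding factor $\hat t$.

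Move the origin of $\alpha$ to $g(\zeta)$. For each diagonal, replace the two equations \eqref{fit} by their sum and by their difference divided by $h$. The resulting system is smooth at $h=0$, where it reads
\begin{gather*}
\hat tA=A/\hat t=e^\mu,\qquad |B|^2-AC=1,\\
2\hat t\,\Re(B\partial_+g)=e^\mu p,\qquad 2\hat t^{-1}\Re(B\partial_-g)=e^\mu q .
\end{gather*}
It determines in turn $\hat t=1$, $A$, $B$ and $C$, and its Jacobian is nonsingular. For $(\zeta,Y)$ in a compact set and small $h$, the implicit function theorem gives a root depending smoothly on $(h,\zeta,Y)$. It is the only root that stays bounded as $h\to0$, and we call it \emph{regular}. It persists under small changes of the rescaled corners $(\alpha_j-g(\zeta))/h$. In all limits we use this root and the principal values of the angles.

The change $h\mapsto-h$ at fixed $Y$ only exchanges opposite corners. Hence $k$ and $\hat t$ are even in $h$, and $\gamma_j(-h)=\gamma_{j+2}(h)$. From \eqref{gamma} and \eqref{plu},
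\[
\gamma_0+\gamma_2=\gamma_1+\gamma_3=\arg\Bigl(1+\frac{(\alpha_3-\alpha_1)\overline{(\alpha_2-\alpha_0)}}{k(\alpha_1,\alpha_0)k(\alpha_3,\alpha_2)}\Bigr).
\]
Also $\gamma_j=\Im\bigl(b(\alpha_{j-1}-\alpha_{j+1})\bigr)+O(h^2)$. Here $b$ is the value of $B/A$ at $h=0$, so that $2\Re(b\partial_+g)=p$ and $2\Re(b\partial_-g)=q$. Parity now gives
\begin{equation}\label{exp}
\begin{aligned}
\gamma_0+\gamma_2=\gamma_1+\gamma_3&=2h^2Je^{-2\mu}+h^4r_0,\\
\gamma_0-\gamma_2&=2h\Im(b\,\partial_-g)+h^3r_1,\\
\gamma_1-\gamma_3&=-2h\Im(b\,\partial_+g)+h^3r_2,
\end{aligned}
\end{equation}
with $r_0,r_1,r_2$ smooth functions of $(h,\zeta,Y)$.

\paragraph{The continuous limit.} If $v$ is a smooth function of $\alpha$, then $b-v_\alpha$ is $h^2$ times a smooth function. The four cells at a node lie symmetrically around it, so \eqref{exp} yields
\[
\mathcal E=4h^2Je^{-2v}+h^2\bigl(\partial_+\Im(v_\alpha\partial_-g)-\partial_-\Im(v_\alpha\partial_+g)\bigr)+O(h^4).
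\]
In the bracket the terms with $v_{\alpha\alpha}$ and $\partial_+\partial_-g$ cancel, leaving $4Jv_{\alpha\bar\alpha}$. Therefore, uniformly on compact sets,
\begin{equation}\label{cons}
-\frac{2\,\mathcal E}{h^2J}=\Delta\ln u-u+O(h^2).
\end{equation}

\paragraph{The Dirichlet problem.} Now take $R$, $g$ and $u$ as in Section 2, with $R$ a union of $N_1\times N_2$ cells. Let $v^*$ be the exact solution sampled at the nodes. Fix $K$ larger than the bound of its data as $h\to0$. Let $\mathcal K$ be the convex set of grid functions that equal $v^*$ on the boundary and have $|Y|\le K$ in every cell. The constants below do not depend on $h$.

For a grid function $d$ vanishing on the boundary put $\|d\|_0^2=h^2\sum d_P^2$ and $\|d\|_1^2=h^2\sum|Y(d)|^2$. Summing differences along diagonals gives $\|d\|_0\le c\|d\|_1$.

Since $\partial_-g=i\partial_+g$, the leading terms in the last two lines of \eqref{exp} are $hp$ and $hq$. Regrouping the angles by cells, we get
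\[
-\sum_Pd_P\,\mathcal E_P[v]=h^2\sum_{\rm cells}Y(d)\cdot\Psi(Y(v)),\qquad
\Psi=\bigl(-4Je^{-2\mu},\tfrac p2,\tfrac q2\bigr)+h^2\Psi_1,
\]
with $\Psi_1$ smooth. For small $h$ the matrix $\partial\Psi/\partial Y$ is uniformly positive definite on $|Y|\le K$. Thus
\begin{equation}\label{mono}
-\sum_P(v-\tilde v)_P\bigl(\mathcal E_P[v]-\mathcal E_P[\tilde v]\bigr)\ge c_1\|v-\tilde v\|_1^2,\qquad v,\tilde v\in\mathcal K ,
\end{equation}
and $\mathcal K$ contains at most one solution.

By \eqref{cons}, $|\sum d_P\mathcal E_P[v^*]|\le c_2h^2\|d\|_1$. In the ball $\|d\|_1\le2c_2h^2/c_1$ every $Y(d)$ is $O(h)$, so $v^*+d\in\mathcal K$. On the boundary of this ball \eqref{mono} gives $-\sum d_P\mathcal E_P[v^*+d]>0$. By Brouwer's theorem the ball contains a $d$ with $\mathcal E[v^*+d]=0$.

It remains to bound $\max|d|$. By \eqref{exp}, $\gamma_j-\frac12(v_{j+2}-v_j)$ is $h^2$ times a smooth function of $(h,\zeta,Y)$. Let $(\Lambda d)_P=h^{-2}\sum(d_P-d_{P'})$, the sum being over the four diagonal neighbours. Subtracting $\mathcal E[v^*]=O(h^4)$ from $\mathcal E[v^*+d]=0$ gives
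\[
\|\Lambda d\|_0\le c\,(h^2+\|d\|_1)=O(h^2).
\]
The normalized eigenfunctions of $\Lambda$ are uniformly bounded products of sines. For $0<j<N_1$ and $0<l<N_2$ the eigenvalues are
\[
\lambda_{jl}=\frac4{h^2}\Bigl(1-\cos\frac{\pi j}{N_1}\cos\frac{\pi l}{N_2}\Bigr)\ge c\min\{j^2+l^2,\ (N_1-j)^2+(N_2-l)^2\}.
\]
Hence $\sum\lambda_{jl}^{-2}$ is bounded, and the Cauchy--Schwarz inequality gives $\max|d|\le c\|\Lambda d\|_0$. We have proved the following.

\begin{theorem}\label{T1}
Equation \eqref{field} is $O(3,1)$ invariant and approximates \eqref{liou} to second order on every smooth lattice. If $g$ is holomorphic and $h$ is small, its Dirichlet problem has exactly one solution in $\mathcal K$. This solution satisfies $\max_P|u_P-u(\alpha_P)|\le ch^2$.
\end{theorem}

The choice $g=e^\zeta$, $h=2\pi/N$ gives the polar lattice of \cite{LMW} with radial ratio $e^h$. So \eqref{field} and the invariant lattice equations of \cite{LMW} already form a convergent second order invariant scheme. We now choose different lattice equations.

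\section{The lattice equations and the linearization of the scheme}

Adjoin to the lattice one reference point $\alpha_*$, on which $O(3,1)$ acts as it does on the nodes. For each cell put
\begin{equation}\label{rho}
\rho=\frac{\alpha_3-\alpha_1}{i(\alpha_2-\alpha_0)}\cdot\frac{(\alpha_0-\alpha_*)(\alpha_2-\alpha_*)}{(\alpha_1-\alpha_*)(\alpha_3-\alpha_*)} .
\end{equation}
Starting the numbering at the next corner replaces $\rho$ and $t$ by their inverses. The first lattice equation is imposed on each cell:
\begin{equation}\label{L1}
t=|\rho| .
\end{equation}
The second is imposed on each edge $PP'$ shared by two cells $Q$ and $Q'$, both numbered starting from $P$:
\begin{equation}\label{L2}
\arg\frac{k_Q(\alpha_{P'},\alpha_P)}{\rho_Q}=\arg\frac{k_{Q'}(\alpha_{P'},\alpha_P)}{\rho_{Q'}}\pmod{2\pi}.
\end{equation}
Exchanging $P$ and $P'$ changes the sign of both sides. By \emph{the scheme} we mean \eqref{field}, \eqref{L1} and \eqref{L2}.

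M\"obius maps preserve $\rho$ and add the same angle to both sides of \eqref{L2}. The reflection sends $\rho$ to $-\bar\rho$ and conjugates the kernels. So the scheme is $O(3,1)$ invariant. From now on we use the group to place $\alpha_*$ at infinity, which removes the second factor in \eqref{rho}.

Up to signs, the residuals of \eqref{L2} on the four edges at $P$ add up to $\mathcal E_P$. Given \eqref{field}, it is therefore enough to impose \eqref{L2} on the vertical edges and, as a boundary condition, on the first column of horizontal edges. The scheme thus has three equations per node for the three unknowns $x,y,u$.

\paragraph{The continuous limit.} For smooth $g$ and $v$ put $\rho_0=\partial_-g/(i\partial_+g)$. Its real part is positive because $J>0$. At the centre of a cell $\rho=\rho_0+O(h^2)$, and
\[
t=\hat t\,e^{(v_0-v_1+v_2-v_3)/4}=1+O(h^2).
\]
In \eqref{L2} the two kernels differ by $O(h)$ and the edge has length $O(h)$, so their arguments differ by $O(h^2)$. In the original numbering, $P$ is an even corner of one cell and an odd corner of the other. The lattice equations therefore read
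\[
|\rho_0|=1+O(h^2),\qquad 2\arg\rho_0=O(h^2).
\]
Their limit $\rho_0=1$ is the Cauchy--Riemann equation for $g$. It makes the lattice conformal and puts no condition on $u$.

\paragraph{From the linear equation to the scheme.} The discrete form of \eqref{weier} is
\begin{gather}
F_{m,n+1}-F_{m+1,n}=i\,(F_{m+1,n+1}-F_{m,n}),\qquad F_{m,n}\in\mathbb C^2,\label{CR}\\
\alpha_{P'}-\alpha_P=[F_P,F_{P'}],\qquad w_P=\langle F_P,F_P\rangle,\label{sol}
\end{gather}
where $PP'$ is any edge. On a cell, \eqref{CR} says $F_3-F_1=i(F_2-F_0)$, wherever the numbering starts. It implies
\[
\sum_j[F_j,F_{j+1}]=[F_2-F_0,F_3-F_1]=0,
\]
so \eqref{sol} defines $\alpha$ up to a translation. It also implies
\begin{equation}\label{diag}
[F_1,F_3]=i[F_1,F_2-F_0]=i(\alpha_2-\alpha_0).
\end{equation}

Suppose that $w>0$ and that the corners of each cell are distinct. Choose $s$ with $s^2=\rho$ and put $\Phi_j=s^{(-1)^j}\mathbf e(\alpha_j)$. By the definition of $\rho$, these four vectors satisfy \eqref{CR}. They also satisfy $[\Phi_j,\Phi_{j+1}]=\alpha_{j+1}-\alpha_j$, and hence \eqref{diag}. So there is $G\in SL(2,\mathbb C)$ with $G\Phi_1=F_1$ and $G\Phi_3=F_3$. A vector is determined by its brackets with the basis $F_1,F_3$. Therefore
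\begin{equation}\label{local}
F_j=s^{(-1)^j}G\,\mathbf e(\alpha_j),\qquad j=0,1,2,3 .
\end{equation}
If $k$ is the kernel of $G$, it follows that
\begin{equation}\label{gram}
\langle F_j,F_j\rangle=|\rho|^{(-1)^j}k(\alpha_j,\alpha_j),\qquad
\langle F_{\pm1},F_0\rangle=\frac{|\rho|}{\rho}\,k(\alpha_{\pm1},\alpha_0).
\end{equation}
The first formula is \eqref{fit} with $t=|\rho|$. The second shows that both sides of \eqref{L2} equal $\arg\langle F_{P'},F_P\rangle$. Summing \eqref{L2} around a node gives \eqref{field}.

\paragraph{From the scheme to the linear equation.} Conversely, take any solution of the scheme. In each cell choose a matrix $G$ with the given kernel and define four vectors by \eqref{local}. By \eqref{L1} and \eqref{gram} they satisfy \eqref{CR} and \eqref{sol} on that cell.

Two adjacent cells assign two bases of $\mathbb C^2$ to the ends of their common edge $PP'$. These bases have the same bracket and the same squared lengths $w_P,w_{P'}$. Their products $\langle F_{P'},F_P\rangle$ have the same modulus by \eqref{plu} and the same argument by \eqref{L2}. So a unique element of $SU(1,1)$ carries one basis to the other.

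The product of these elements around an interior node $P$ fixes a vector of squared length $w_P\ne0$. It preserves the orthogonal line and has determinant 1, so it is the identity. Since the rectangle is simply connected, the matrices $G$ can be multiplied by elements of $SU(1,1)$ so that all cells agree on common nodes. The choice in one cell fixes all the others. This proves our main result.

\begin{theorem}\label{T2}
The solutions of the scheme are exactly the configurations \eqref{sol}, with $w>0$ and distinct corners in each cell, where $F$ solves the linear equation \eqref{CR}. A solution determines $F$ up to a constant element of $SU(1,1)$.
\end{theorem}

The values $F_{m,0}$ and $F_{0,n}$ are arbitrary, and \eqref{CR} determines all others. For example, $F=(1,\zeta)^T$ gives the Cartesian lattice and $u=8/(1-|\alpha|^2)^2$.

\paragraph{Approximation of an arbitrary solution.} Take $R$, $g$, $u$ and $F$ as in \eqref{weier}. Let $\Gamma$ be the boundary of a slightly larger rectangle, and let $\epsilon(\sigma)\in\{\pm1,\pm i\}$ be its outer normal at $\sigma$. With $\lambda=r\bar\epsilon$, Cauchy's formula can be written
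\begin{equation}\label{cauchy}
F(\zeta)=\frac1{2\pi i}\oint_\Gamma F(\sigma)\,\bar\epsilon\int_0^\infty e^{-\lambda\sigma}e^{\lambda\zeta}\,dr\,d\sigma .
\end{equation}
For $\zeta$ near $R$ we have $|e^{\lambda(\zeta-\sigma)}|\le e^{-\delta r}$ with some $\delta>0$. Define $F^h$ by restricting the inner integral to $r\le h^{-1/2}$ and replacing $e^{\lambda\zeta}$ by
\[
E_\lambda=\exp\Bigl(\frac{2\xi}h\operatorname{artanh}\frac{\lambda h}2+\frac{2\eta}h\operatorname{artanh}\frac{i\lambda h}2\Bigr).
\]
The shifts $T_1$ and $T_2$ in $m$ and $n$ act on $E_\lambda$ as the numbers
\begin{equation}\label{curve}
T_1=\frac{1+\nu}{1-\nu},\qquad T_2=\frac{1+i\nu}{1-i\nu},\qquad \nu=\frac{\lambda h}2 .
\end{equation}
These satisfy $T_2-T_1=i(T_1T_2-1)$, so $F^h$ solves \eqref{CR} exactly.

The coefficients of $\xi$ and $\eta$ in the exponent of $E_\lambda$ differ from $\lambda$ and $i\lambda$ by $O(h^2r^3)$, which is at most $O(h^{1/2})$. Thus a derivative of order $j$ of $E_\lambda-e^{\lambda\zeta}$ is bounded by $c_jh^2(1+r)^{j+3}|e^{\lambda\zeta}|$. The omitted tail of \eqref{cauchy} is smaller than any power of $h$. Hence $F^h-F=O(h^2)$ near $R$, together with each derivative.

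Taylor expansion at the midpoint of an edge now gives
\[
[F^h_P,F^h_{P'}]=g(\zeta_{P'})-g(\zeta_P)+O(h^3).
\]
Any node is reached from a fixed one in $O(1/h)$ steps, so the nodes are displaced by $O(h^2)$. For small $h$ the corners are distinct and $w>0$. The kernels are regular, because $\rho\to1$ and \eqref{local} expresses $G$ through the bounded vectors $F^h_0$ and $(F^h_2-F^h_0)/(\alpha_2-\alpha_0)$.

\begin{theorem}\label{T3}
For every $R$, $g$ and $u$ as in Section 2 and all small $h$, the function $F^h$ gives an exact solution of the scheme with
\[
\max_P\bigl(|\alpha_P-g(\zeta_P)|+|u_P-u(\alpha_P)|\bigr)\le ch^2 .
\]
\end{theorem}

\section{The entire conformal algebra as generalized symmetries}

Write \eqref{CR} as $LF=0$, where $L=T_2-T_1-i(T_1T_2-1)$. Every solution on a rectangle extends to $\mathbb Z^2$. The polynomial $L$ is irreducible, and \eqref{curve} parametrizes its zero set. Hence a Laurent polynomial in $T_1,T_2$ that vanishes on \eqref{curve} is a multiple of $L$ and annihilates $\ker L$.

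Put $M_j=\frac12(T_j+T_j^{-1})$ and define
\begin{equation}\label{DZ}
D=\frac{T_1-T_1^{-1}}{2h},\qquad Z=h\,(m\,M_2+i\,n\,M_2^2).
\end{equation}
On \eqref{curve} we have $M_2=1/M_1=(1-\nu^2)/(1+\nu^2)$. Differentiating $L=0$ with respect to $\nu$ shows that
\[
W=T_1\frac{\partial L}{\partial T_1}+iM_2T_2\frac{\partial L}{\partial T_2}
\]
vanishes there too. Direct computation gives $[L,D]=0$, $[L,Z]=hWM_2$ and $[D,Z]=M_1M_2$. Thus $D$ and $Z$ preserve $\ker L$, and $[D,Z]=1$ on it. Consequently the operators
\[
S_a=a(Z)D-\tfrac12a'(Z)
\]
preserve $\ker L$ and satisfy $[S_a,S_b]=S_{ab'-a'b}$ there.

The linear vector fields $\delta F=-S_aF$ therefore have the commutation relations \eqref{alg}. They commute with $SU(1,1)$. By Theorem \ref{T2} they descend to symmetries $V_a$ of the scheme, regarded as a system for $w$ and the lattice steps:
\begin{equation}\label{sym}
\begin{aligned}
\delta w_P&=-2\Re\langle(S_aF)_P,F_P\rangle,\\
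\delta(\alpha_{P'}-\alpha_P)&=-[(S_aF)_P,F_{P'}]-[F_P,(S_aF)_{P'}].
\end{aligned}
\end{equation}

The right hand sides are $SU(1,1)$ invariant and involve $F$ only on the square of radius $2\deg a+2$ around $P$. Apply Theorem \ref{T2} to this square. It shows that they are functions of $m$, $n$ and of the steps and values of $w$ in the square, for the chosen roots of \eqref{fit}. So the symmetries are local.

The map $X_a\mapsto V_a$ is not zero, since $a=1$ and $F=(1,\zeta)^T$ give $\delta w=2\xi$. It is therefore injective, because $\mathfrak g$ is simple.

For the continuous limit take the solutions of Theorem \ref{T3} with $g(\zeta)=\zeta$. Then $S_aF^h=H+O(h^2)$, with derivatives, where $H=aF_\zeta-\frac12a'F$. The first line of \eqref{sym} equals \eqref{char} up to $O(h^2)$. The second line is $O(h^3)$, because
\[
[H,F_\zeta]+[F,H_\zeta]=a\,\partial_\zeta[F,F_\zeta]=0 .
\]

\begin{theorem}\label{T4}
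For every $h>0$, formulas \eqref{sym} realize the entire algebra $\mathfrak g$ faithfully by generalized symmetries of the scheme, with the commutation relations \eqref{alg} unchanged. On the asymptotically Cartesian solutions of Theorem \ref{T3}, $V_a$ tends to the evolutionary form of $X_a$ with error $O(h^2)$.
\end{theorem}

\section{The obstruction to linearization on a fixed lattice}

Our lattice depends on the solution, while that of \cite{AS} does not. We now show that the construction of \cite{AS} has no elliptic counterpart on the fixed lattice $h\mathbb Z^2$.

A \emph{rational expression} in a field will mean a rational function, with real constant coefficients, of $h$ and finitely many shifted difference quotients of the field. Its limit is obtained by putting $h=0$ and replacing the quotients by derivatives. We require the limit of the denominator to be nonzero wherever the field is positive and has nonzero gradient. Suppose that we are given:
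\begin{enumerate}
\item[(i)] a real Laurent polynomial $\mathcal L(T_1,T_2)$ with $\mathcal L(e^a,e^b)=a^2+b^2+{}$terms of higher order;
\item[(ii)] a rational expression $U[\phi]$, homogeneous of degree 0 in $\phi$, with limit $2|\nabla\phi|^2/\phi^2$;
\item[(iii)] a rational expression $E[u]$ with limit $u\Delta u-|\nabla u|^2-u^3$, such that $E[U[\phi]]=0$, where defined, for all $h>0$ and all solutions of $\mathcal L\phi=0$.
\end{enumerate}
We shall derive a contradiction.

\paragraph{Formal solutions.} We use power series in $h$ whose coefficients are holomorphic germs in $(x,y)$ at $(0,\pi/4)$. The shifts act as $e^{h\partial_x}$ and $e^{h\partial_y}$, so $h^{-2}\mathcal L=\Delta+O(h)$. Since $\Delta$ is surjective on germs, every harmonic germ is the leading term of a formal solution of $\mathcal L\phi=0$.

By linear duality, the finite linear relations satisfied by all lattice solutions are the multiples of $\mathcal L$. Formal solutions satisfy these relations too. After clearing denominators, (iii) is a polynomial identity on the subspace that they define. It therefore holds for formal solutions.

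The equation $\mathcal L(e^{ha},e^{hb})=0$ has two branches $b=\Omega_\pm(a)=\pm ia+O(h)$. Distinct exponentials are linearly independent, so $\mathcal L(e^a,e^{ia})\not\equiv0$. Hence
\begin{equation}\label{disp}
\Omega_+(a)=ia+c\,h^{d-1}a^d+O(h^d)\qquad\text{with } c\ne0,\ d\ge2 .
\end{equation}
For $a\in\mathbb C[[h]]$ with nonzero constant term put $e_\pm(a)=e^{ax+\Omega_\pm(a)y}$. These two series form a basis of the formal solutions on which $\partial_x$ acts as $a$. To see this, match the leading term, subtract, divide by $h$ and repeat.

We work near the solution
\[
\phi=\frac{e_+(1)-e_-(1)}{2i}=e^x\sin y+O(h),\qquad u=U[\phi]=\frac2{\sin^2y}+O(h).
\]
Let $U'$, $U''$ and $E'$ denote the variations of $U$ and $E$ at $\phi$ and $u$.

\paragraph{The linearized substitution.} First let $h=0$, and use the coordinates $f=e^{x+iy}$ and $\tilde f=e^{x-iy}$. A harmonic variation $\delta\phi=(A(f)-B(\tilde f))/2i$ produces
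\[
\psi=\frac{\delta u}u=A'(f)+B'(\tilde f)-2\,\frac{A(f)-B(\tilde f)}{f-\tilde f}.
\]
A solution of the linearized equation $\Delta\psi=u\psi$ is determined by its values on the two characteristics through the base point. Any such values can be matched by solving first order linear equations for $A$ and $B$, with $A$, $B$ and $B'$ free at the base point. So every solution $\psi$ is attained, and the pairs giving $\psi=0$ form a space of dimension three. These are the pairs in which $A$ and $B$ are the same polynomial of degree at most 2. The corresponding $\delta\phi$ are spanned by $e^x\sin y$ and $e^{2x}\sin2y$.

By (iii), $U'$ maps $\ker\mathcal L$ into $\ker E'$. Matching leading terms, subtracting and dividing by $h$ shows that this map is onto. The leading term of a preimage can be any harmonic germ that solves the problem at $h=0$. In particular,
\[
\mathcal N=\ker\mathcal L\cap\ker U'
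\]
is a free $\mathbb C[[h]]$-module of rank two, with leading terms spanned by $e^x\sin y$ and $e^{2x}\sin2y$.

\paragraph{A deformation that leaves $u$ fixed.} Put $N=\partial_x-1$, so that $N\phi=0$. Homogeneity and translation invariance of $U$ give
\begin{equation}\label{equiv}
\partial_x(U'\theta)=U'N\theta,\qquad \partial_x\,U''(\theta,\theta)=2U''(N\theta,\theta).
\end{equation}
Thus $N$ acts on $\mathcal N$, with the distinct eigenvalues $0$ and $1$ at $h=0$. So $\mathcal N$ has a basis $\phi,\theta$ with
\[
N\theta=\kappa\theta,\qquad \kappa=1+O(h),\qquad \theta=e^{2x}\sin2y+O(h).
\]

The term of order $\varepsilon^2$ in $E[U[\phi+\varepsilon\theta]]=0$ shows that $U''(\theta,\theta)\in\ker E'$. Hence some $\chi\in\ker\mathcal L$ satisfies $U'\chi=-\frac12U''(\theta,\theta)$, that is,
\begin{equation}\label{def}
U[\phi+\varepsilon\theta+\varepsilon^2\chi]=u+O(\varepsilon^3).
\end{equation}
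At $h=0$ all the functions $\Im\bigl(f/(1-\varepsilon f)\bigr)$ give the same $u$. We may therefore take $\chi=e^{3x}\sin3y+O(h)$.

By \eqref{equiv}, $(N-2\kappa)\chi\in h\mathcal N$. The operator $N-2\kappa$ is invertible on $\mathcal N$, so after correcting $\chi$ by an element of $h\mathcal N$ we have $N\chi=2\kappa\chi$. It follows that $\theta$ is a combination of $e_\pm(1+\kappa)$ and $\chi$ is a combination of $e_\pm(1+2\kappa)$. All four coefficients are nonzero.

\paragraph{The contradiction.} Let
\[
\ell=\frac{4\pi i}{\Omega_+(1)-\Omega_-(1)}=2\pi+O(h).
\]
Let $\Pi$ be the shift $y\mapsto y+\ell$ followed by division by $e^{\ell\Omega_+(1)}$. It fixes $\phi$ and commutes with $N$. The coefficients of $\phi$, $\theta$ and $\chi$ are entire and $U$ is rational, so \eqref{def} is an identity between series of meromorphic functions on $\mathbb C^2$. We may shift it, and by homogeneity it then holds with $\Pi\theta$ and $\Pi\chi$ in place of $\theta$ and $\chi$.

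Hence $\Pi\theta$ lies in $\mathcal N$ and has eigenvalue $\kappa$, which gives $\Pi\theta=\lambda\theta$ for some $\lambda\in\mathbb C[[h]]$. Then $\Pi\chi-\lambda^2\chi$ lies in $\mathcal N$ and is annihilated by $N-2\kappa$, so it vanishes. Comparing the coefficients of $e_+$ in these two relations, we find $e^{\ell\omega}=1$, where
\[
\omega=\Omega_+(1+2\kappa)-2\Omega_+(1+\kappa)+\Omega_+(1).
\]
But by \eqref{disp},
\[
\omega=c\,(3^d-2^{d+1}+1)\,h^{d-1}+O(h^d).
\]
Since $3^d-2^{d+1}+1>0$ for $d\ge2$, this is a nonzero series without constant term. So $e^{\ell\omega}\ne1$, a contradiction.

\begin{theorem}\label{T5}
No $\mathcal L$, $U$ and $E$ satisfy (i)--(iii), whatever the size of their stencils.
\end{theorem}

\section{Conclusions}

Equations \eqref{field}, \eqref{L1} and \eqref{L2} form a second order scheme for the elliptic Liouville equation. Its general solution is given by \eqref{sol} in terms of the linear equation \eqref{CR}, and it admits the whole conformal algebra as generalized symmetries. Both questions raised in \cite{LMW} thus have a positive answer. The 9-point equation can also be used on the polar lattices of \cite{LMW}, where it replaces a non-uniform first order limit by uniform second order convergence of solutions.

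The scope of these statements should be kept in mind. The field equation is $O(3,1)$ invariant as it stands, while the linearizing lattice equations are invariant only if the reference point moves with the nodes. The generalized symmetries are local in the field and the steps, and the nodes are recovered by summation. The linearizing lattice depends on the solution. Theorem \ref{T5} excludes a fixed Cartesian lattice for rational analogues of \eqref{subst}, but not for every conceivable notion of linearization.

On the moving lattice we have proved approximation by exact solutions, and we have not treated boundary value problems. These become problems for \eqref{CR} in which only the boundary conditions are nonlinear. Their analysis, and a numerical comparison like that of \cite{LMW2}, remain to be done.

\end{document}
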